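\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent{\bf Proof }\ }
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}
\title{Ranges, self-intersections and asymmetric Cauchy random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Limit laws are obtained for the range and the number of self-intersections of a random walk on $\Z$ attracted to an asymmetric Cauchy law. These walks, which may be transient or recurrent, lie outside the theory of Le Gall and Rosen for stable random walks. After centering, both quantities are shown to be asymptotically proportional to the sum of the steps taken against the direction of travel. The limit is therefore a completely skewed Cauchy law, and the constants of proportionality are given explicitly.

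The same result is proved for every relatively stable walk whose backward tail is regularly varying with index $-\alpha$, $1\le\alpha<2$. In this generality the limit is completely skewed and $\alpha$-stable.
\end{abstract}

\section{Introduction}

We study the range and the self-intersections of random walks on $\Z$ whose displacement is of larger order than their fluctuations. Our main interest is in walks attracted to an asymmetric Cauchy law. Such a walk must be centered before it converges, even when its steps have mean zero. The classical limit theorems for the range of a stable random walk assume that no centering is needed.

Let $X$ be an integer valued random variable whose support generates $\Z$. Let $X_1,X_2,\ldots$ be independent copies of $X$, and let $S_0=0$, $S_n=X_1+\cdots+X_n$. We consider
\begin{equation}
R_n=\#\{S_0,\ldots,S_n\},\qquad V_n=\#\{0\le j<k\le n: S_j=S_k\}.\label{RV}
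\end{equation}
Set $X^-=\max(-X,0)$ and
\begin{equation}
\mu(x)=E(X;|X|\le x),\qquad T(x)=P(X<-x).\label{muT}
\end{equation}
We assume that $\mu(x)>0$ for all large $x$ and that
\begin{equation}
\lim_{x\to\infty}\frac{xP(|X|>x)}{\mu(x)}=0.\label{RS}
\end{equation}
This is the condition of Rogozin \cite{Rog} and Maller \cite{Mal} for positive relative stability, that is, for $S_n/b_n\to1$ in probability for some $b_n>0$. We also assume that
\begin{equation}
T\mbox{ is regularly varying at infinity with index }-\alpha,\qquad 1\le\alpha<2.\label{tail}
\end{equation}
No regularity is required of the right tail.

Let $P_u$ be the law of the walk whose steps are conditioned to be at least $-u$, and let
\begin{equation}
\gamma(u)=P_u(S_k\ne0\mbox{ for all }k\ge1).\label{gam}
\end{equation}
We show in Lemma \ref{lem-gam} that $\gamma(u)>0$ for all large $u$. Choose $a_n$ so that $nT(a_n)\to1$, write $\gamma_n=\gamma(a_n)$ and $\mu_n=\mu(a_n)$, and define
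\begin{equation}
Y_n(t)=\frac1{a_n}\sum_{k=1}^{\lfloor nt\rfloor}\Big(X_k^--E(X^-;X^-\le a_n)\Big).\label{Y}
\end{equation}

\begin{theorem}\label{theo-main}
Assume (\ref{RS}) and (\ref{tail}). Then for each $t>0$
\begin{equation}
\frac{\mu_n^2}{\gamma_n^2a_n}\big(R_{\lfloor nt\rfloor}-nt\gamma_n\big)+Y_n(t)\to0\label{mainR}
\end{equation}
and
\begin{equation}
\frac{\mu_n^2}{a_n}\big(V_{\lfloor nt\rfloor}-nt(\gamma_n^{-1}-1)\big)-Y_n(t)\to0\label{mainV}
\end{equation}
in probability.
\end{theorem}

It is classical, see \cite[XVII.5]{Fel}, that the finite dimensional distributions of $Y_n$ converge to those of the spectrally positive stable process $\ZZ$ given by
\begin{equation}
Ee^{i\xi\ZZ(t)}=\exp\Big(t\int_0^\infty\big(e^{i\xi x}-1-i\xi x1_{\{x\le1\}}\big)\,\alpha x^{-\alpha-1}dx\Big).\label{Zlaw}
\end{equation}

\begin{corollary}\label{cor-main}
Under the hypotheses of Theorem \ref{theo-main}, the first terms in (\ref{mainR}) and (\ref{mainV}) converge jointly to $(-\ZZ(t),\ZZ(t))$, in the sense of finite dimensional distributions. Furthermore
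\begin{equation}
\frac{R_n-ER_n}{\sqrt{\Var R_n}}\to0\quad\mbox{in probability}.\label{degen}
\end{equation}
\end{corollary}

We now turn to the Cauchy domain of attraction. Suppose that
\begin{equation}
P(|X|>x)=\frac{L(x)}x,\qquad \lim_{x\to\infty}\frac{P(X<-x)}{P(|X|>x)}=q>0,\qquad p=1-q,\label{cau}
\end{equation}
where $L$ is slowly varying. Let $\gamma=P(S_k\ne0\mbox{ for all }k\ge1)$ and $\ell(x)=\int_1^xL(s)s^{-1}ds$.

\begin{theorem}\label{theo-cau}
Assume (\ref{cau}). In each of the following cases (\ref{RS}) holds and
\begin{equation}
\frac{R_n-n\gamma_n}{\theta_n^2a_n}\Rightarrow-\ZZ(1),\label{cauR}
\end{equation}
where $\ZZ$ is given by (\ref{Zlaw}) with $\alpha=1$.
\begin{itemize}
\item[(i)] $E|X|=\infty$ and $p>q$. The walk is transient and $\theta_n=\gamma/((p-q)\ell(a_n))$.
\item[(ii)] $E|X|<\infty$ and $EX>0$. The walk is transient and $\theta_n=\gamma/EX$.
\item[(iii)] $E|X|<\infty$, $EX=0$ and $q>p$. The walk is recurrent and $\theta_n=(q-p)/q$.
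\end{itemize}
In all three cases $\gamma_n\sim\theta_n\mu_n$ and $R_n/(n\gamma_n)\to1$ in probability.
\end{theorem}

Replacing $X$ by $-X$ does not change $R_n$. Theorem \ref{theo-cau} therefore covers every walk attracted to a Cauchy law with $p\ne q$ and $pq>0$, and every such walk with $p\ne q$ and mean zero.

Here are two examples. When $L(x)\to1$ and $p>q$,
\begin{equation}
\frac{(p-q)^2(\log n)^2}{q\gamma^2n}\,(R_n-n\gamma_n)\Rightarrow-\ZZ(1).
\end{equation}
When $L(x)\sim(\log x)^{-2}$, $EX=0$ and $q>p$,
\begin{equation}
\gamma_n\sim\frac{(q-p)^2}{q\log n},\qquad \frac{q(\log n)^2}{(q-p)^2n}\,(R_n-n\gamma_n)\Rightarrow-\ZZ(1).
\end{equation}

The study of $R_n$ begins with Dvoretzky and Erd\H os \cite{DE}. Gaussian limits are obtained by Jain and Orey \cite{JO} for strongly transient walks and by Jain and Pruitt \cite{JP} in dimensions three and higher. Le Gall \cite{LG} shows that for centered planar walks with finite variance the limit is a renormalized self-intersection local time. The closest work to ours is that of Le Gall and Rosen \cite{LGR}, who assume that $S_n/b_n$ converges to a stable law of index $\alpha$. On $\Z$ they find a Gaussian limit when $\alpha\le2/3$, a renormalized self-intersection local time when $2/3<\alpha\le1$, and the Lebesgue measure of the range of the stable process when $\alpha>1$. See \cite{Ros,DU} for $V_n$, \cite{CSS} for functional limit theorems, and \cite{Chen} for a general account. Local estimates and renewal theorems for the walks in (\ref{RS}) and (\ref{cau}) are given by Berger \cite{Ber} and Uchiyama \cite{Uch}. To our knowledge the limit law of their range has not been found before.

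The mechanism here differs from the one in \cite{LGR}. On the scale $a_n$ the walk moves to the right at the nearly constant speed $\mu_n$ and visits a fraction $\gamma_n/\mu_n$ of the sites that it passes. After a backward jump of length $z$ it crosses an interval of length $z$ for a second time, and about $(\gamma_n/\mu_n)^2z$ sites are visited on both crossings. We prove that these overlaps account for all of the fluctuations. We use two devices from \cite{LG,LGR}: the dyadic decomposition of the range, and the bound on moments of intersections by chains of Green functions.

We do not treat backward tails that are lighter than those in (\ref{tail}). Some hypothesis on this tail is necessary, since $R_n=n+1$ when $X\ge1$. We also do not treat walks with $p=q$ for which $\mu(x)/L(x)$ oscillates.

In Section \ref{sec-int} we estimate the intersections of two pieces of the path and find the overlap produced by one backward jump. In Section \ref{sec-trunc} we bound the fluctuations that remain when the large backward jumps are removed. Theorem \ref{theo-main} is proved in Section \ref{sec-jumps}. The estimates for Green functions that are used throughout are collected in Section \ref{sec-green}, which ends with the proof of Theorem \ref{theo-cau}.

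For reference, the main quantities in the proofs are listed below.

\medskip
\begin{tabular}{ll}
$W(U)$ & self-intersections during the time interval $U$, (\ref{add}).\\
$K(U,U')$, $K_M$ & intersections of two pieces of the path, (\ref{K}).\\
$m(x)$, $y(M)$ & time to travel a distance $x$, and its inverse, (\ref{G}), (\ref{y}).\\
$G_x$, $g(x)$ & Green function at scale $x$, and its value at $0$, (\ref{G}).\\
$\kappa(x)$ & intersections per unit length of overlap, (\ref{kap}).\\
$w(u)$ & mean increase of $W$ per step under $P_u$, (\ref{w}).
\end{tabular}

\section{Intersections and backward jumps}\label{sec-int}

We index the steps by $\Z$, so that $S_k-S_{k-1}=X_k$ for all $k$. Intervals are intervals of integers. We treat $R_n$ and $V_n$ together. For an interval $U$ and $z\in\Z$ make the following definitions.

\medskip\noindent
{\em Case R.} $N_U(z)=1_{\{z\in S(U)\}}$ and $W(U)=\#U-\#S(U)$.

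\smallskip\noindent
{\em Case V.} $N_U(z)=\#\{k\in U:S_k=z\}$ and $W(U)=\#\{j<k\mbox{ in }U:S_j=S_k\}$.

\medskip
In both cases set
\begin{equation}
K(U,U')=\sum_zN_U(z)N_{U'}(z),\qquad K_M=K\big((-M,0],(0,M]\big).\label{K}
\end{equation}
The function $K$ is increasing and subadditive in each argument. For adjacent finite intervals
\begin{equation}
W(U\cup U')=W(U)+W(U')+K(U,U').\label{add}
\end{equation}
For large $x$ let
\begin{equation}
m(x)=\frac x{\mu(x)},\quad \lambda=\frac1{m(x)},\quad G_x(z)=\sum_{k=0}^\infty(1-\lambda)^kP(S_k=z),\quad g(x)=G_x(0),\label{G}
\end{equation}
and define
\begin{equation}
(h_x,\kappa(x))=\begin{cases}\big(G_x/g(x),\ (\mu(x)g(x))^{-2}\big)&\mbox{in Case R,}\\ \big(G_x,\ \mu(x)^{-2}\big)&\mbox{in Case V.}\end{cases}\label{kap}
\end{equation}

Let $H(v)=e^{-v}1_{\{v>0\}}$. We show in Lemmas \ref{lem-mu}--\ref{lem-g}, which do not depend on the other sections, that $\mu$, $g$ and $\kappa$ are slowly varying, that
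\begin{equation}
\lim_{x\to\infty}\frac1x\sum_z\Big(\kappa(x)^{-1/2}h_x(z)-H(z/x)\Big)^2=0,\label{L2}
\end{equation}
and that for all large $x$
\begin{equation}
E\big(e^{-X/x};X\ge-x\big)\le e^{-1/(2m(x))}.\label{cher}
\end{equation}
By (\ref{RS}),
\begin{equation}
m(x)T(x)\to0,\qquad\mbox{and so}\qquad m(a_n)=o(n).\label{mT}
\end{equation}

Fix $x_0$ so large that for $x\ge x_0$ we have $m(x)\ge2$, $\sum_zh_x(z)^2\le\kappa(x)x$ and (\ref{cher}), and so that the bounds (\ref{pot}) apply to $\mu$, $\kappa$ and $T$. Let
\begin{equation}
y(M)=\inf\{x\ge x_0:m(x)>M\}.\label{y}
\end{equation}
By \cite[Theorem 1.5.12]{BGT}, $y$ is regularly varying with index $1$ and $m(y(M))\sim M$. In particular $m(y(M))/M$ is bounded above and below for $M\ge1$. The letters $c$ and $C$ denote positive constants that depend only on the law of $X$.

Let $\zeta$ be independent of the walk, with $P(\zeta\ge k)=(1-\lambda)^k$, and write $N=N_{[0,\zeta]}$. Then $EN(z)=h_x(z)$. Order the visits to $z_1,\ldots,z_r$ in time, using first visits in Case R. The strong Markov property gives
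\begin{equation}
E\prod_{i=1}^rN(z_i)\le\sum_\pi\prod_{i=1}^rh_x\big(z_{\pi(i)}-z_{\pi(i-1)}\big),\label{chain}
\end{equation}
where the sum is over the permutations of $\{1,\ldots,r\}$ and $z_{\pi(0)}=0$. For the walk run backward in time, $h_x(z)$ is replaced by $h_x(-z)$.

\begin{lemma}\label{lem-mom}
Let $U$ and $U'$ be disjoint intervals, each with at most $2M$ points. Let $\mathcal G$ be generated by the steps that join neither two points of $U$ nor two points of $U'$. Then, with $y=y(M)$,
\begin{equation}
E\big(K(U,U')^4\mid\mathcal G\big)\le C(\kappa(y)y)^4.
\end{equation}
\end{lemma}

\Proof Say $U$ precedes $U'$. Read the path backward from the last point of $U$ and forward from the first point of $U'$. Given $\mathcal G$, these are independent walks whose starting points differ by a constant.

Kill each of them at an independent copy of $\zeta$, with $x=y$. The probability that both survive $2M$ steps is bounded below, so it suffices to bound the fourth moment of the intersections of the killed walks. This is a sum over $\Z^4$ of the product of two functions like the left-hand side of (\ref{chain}). By (\ref{chain}) each has $\ell^2$ norm at most $4!\,\|h_y\|_2^4$, whatever the starting point. The Cauchy--Schwarz inequality and the bound $\|h_y\|_2^2\le\kappa(y)y$ complete the proof.\qed

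The next lemma shows that points of the path that are far apart in time are unlikely to coincide unless there is a large backward jump. For positive integers $M$ and $J$ let
\begin{align}
\mathcal A(M,J)&=\{S_j=S_k\mbox{ for some }-J<j\le0<k\le J\mbox{ with }k-j>M\},\\
\mathcal B(x,J)&=\{X_l\ge-x\mbox{ for all }-J+1<l\le J\}.
\end{align}
Conditioning on $X_i=s$ means setting this step equal to $s$.

\begin{lemma}\label{lem-far}
For $x\ge x_0$, $-J+1<i\le J$ and $s\ge-x$,
\begin{equation}
P\big(\mathcal A(M,J)\cap\mathcal B(x,J)\mid X_i=s\big)\le Ce^{-M/(4m(x))}.
\end{equation}
The same bound holds without the conditioning.
\end{lemma}

\Proof Let $\rho_i=1$, and for $l\ne i$ let
\[
\rho_l=\exp\Big(-\frac{X_l}x+\frac1{2m(x)}\Big)1_{\{X_l\ge-x\}}.
\]
By (\ref{cher}), $\Pi_k=\prod_{l=1}^k\rho_l$ and $\Pi'_{-j}=\prod_{l=j+1}^0\rho_l$ are nonnegative supermartingales that start at $1$. They do not depend on $X_i$. Suppose that $S_j=S_k$ and $k-j>M$, and that $\mathcal B(x,J)$ occurs. The omitted factor for $l=i$ is at most $e^2$, so
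\[
\Pi_k\Pi'_{-j}\ge e^{M/(2m(x))-2}.
\]
Hence one of the two supermartingales reaches $e^{M/(4m(x))-1}$, and we apply Doob's maximal inequality. The last assertion follows by averaging over $s$.\qed

We can now compute the overlap that a single backward jump produces.

\begin{lemma}\label{lem-over}
Let $z_n$ and $M_n$ be positive integers such that $z_n/a_n\to s\in(0,\infty)$, $M_n/m(a_n)\to\infty$ and $M_n=O(n)$. Conditionally on $X_1=-z_n$,
\begin{equation}
\frac{K_{M_n}}{\kappa(a_n)a_n}\to s\quad\mbox{in probability}.
\end{equation}
\end{lemma}

\Proof We first work with killed walks. Fix $b>0$ and let $x=ba_n$, $v=s/b$, $z=z_n$ and $h=h_x$. Let $\zeta$ and $\zeta'$ be independent killing times at scale $x$, and set
\[
K^*=K\big([-\zeta,0],[1,1+\zeta']\big).
\]
Then
\begin{equation}
EK^*=\sum_jh(-j)h(j+z)=(h*h)(z).\label{first}
\end{equation}
By (\ref{chain}), $E(K^*)^2$ is at most
\[
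\sum_{j,k}\big(h(j+z)h(k-j)+h(k+z)h(j-k)\big)\big(h(-j)h(j-k)+h(-k)h(k-j)\big).
\]
Multiplying out we get
\begin{equation}
E(K^*)^2\le2(h*h)(z)\,(h*h)(0)+2\sum_dh(d)^2(h*h)(z-d).\label{second}
\end{equation}

It follows from (\ref{L2}) and the Cauchy--Schwarz inequality that
\begin{equation}
\sup_d\Big|\frac{(h*h)(d)}{\kappa(x)x}-\frac dxH\Big(\frac dx\Big)\Big|\to0,\qquad \frac1x\sum_d\Big|\frac{h(d)^2}{\kappa(x)}-H\Big(\frac dx\Big)^2\Big|\to0.
\end{equation}
Therefore $EK^*/(\kappa(x)x)\to ve^{-v}$, the first term in (\ref{second}) is $o((\kappa(x)x)^2)$, and
\[
\limsup_n\frac{E(K^*)^2}{(\kappa(x)x)^2}\le2\int_0^ve^{-2r}(v-r)e^{-(v-r)}dr\le v^2.
\]
Since $\kappa(x)xv\sim\kappa(a_n)a_ns$,
\begin{equation}
\limsup_nE\Big(\frac{K^*}{\kappa(a_n)a_ns}-1\Big)^2\le2(1-e^{-v})\le\frac{2s}b.\label{kill}
\end{equation}

We next remove the killing. Fix $B>s$ and $D>0$, and let $M=\lfloor Dm(a_n)\rfloor$ and $J=\max(M_n,n)$. Let $n$ be so large that $M_n\ge M$. If $\zeta$ and $\zeta'$ lie in $[M,J)$ and $\mathcal A(M,J)$ does not occur, then $K^*=K_M=K_{M_n}$. By (\ref{mT}), $P(\zeta\ge J)\to0$. Applying Lemma \ref{lem-far} at the scale $Ba_n$ we obtain
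\begin{equation}
\limsup_nP(K^*\ne K_{M_n})\le\frac{2D}b+2B^{-\alpha}\sup_n\frac Jn+Ce^{-D/(4B)}.\label{unkill}
\end{equation}
Choosing first $B$, then $D$ and then $b$ large, we make both (\ref{kill}) and (\ref{unkill}) as small as we wish.\qed

\section{Walks with truncated steps}\label{sec-trunc}

Let $E_u$, $\Var_u$ and $\|\cdot\|_u$ denote expectation, variance and the $L^2$ norm with respect to $P_u$. Define
\begin{equation}
\Phi(x)=\kappa(x)\,x\,\big(m(x)T(x)\big)^{1/2}.\label{Phi}
\end{equation}
This function is regularly varying with index $(3-\alpha)/2>0$. By (\ref{mT}), $\Phi(x)=o(\kappa(x)x)$. The point of the next lemma is this gain over the bound in Lemma \ref{lem-mom}.

\begin{lemma}\label{lem-K}
There is a $u_0$ such that for all $u\ge u_0$ and $M=1,2,4,\ldots$,
\begin{equation}
\|K_M\|_u\le C\Phi\big(y(M)\wedge u\big).\label{KM}
\end{equation}
Consequently $K_\infty=K((-\infty,0],[1,\infty))$ satisfies $\|K_\infty\|_u\le C\Phi(u)$.
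\end{lemma}

\Proof Let $F=K_{2M}-K_M$, $y=y(M)$ and $v=y\wedge u$. We have $0\le F\le K_{2M}1_{\mathcal A}$, where $\mathcal A=\mathcal A(M,2M)$. Let $\Lambda$ be the largest of the $4M-1$ variables $X_i^-$, $-2M+1<i\le2M$. Set $x_l=2^lx_0$.

Suppose we condition on a single step $X_i$. Cut the interval that contains this step at that place. The subadditivity of $K$ and Lemma \ref{lem-mom} show that $E(K_{2M}^4\mid X_i)\le C(\kappa(y)y)^4$. We use this, Lemma \ref{lem-far} and the conditional Cauchy--Schwarz inequality to see that for $l\ge1$
\begin{align}
E\big(F^2;x_{l-1}<\Lambda\le x_l\big)&\le\sum_iE\big(K_{2M}^2;\ \mathcal A,\ \mathcal B(x_l,2M),\ X_i<-x_{l-1}\big)\nonumber\\
&\le C(\kappa(y)y)^2\,MT(x_l)\,e^{-M/(8m(x_l))}.\label{level}
\end{align}
Since $T(x_0)>0$, the unconditional forms of the two lemmas give the same bound, with $l=0$, for $E(F^2;\Lambda\le x_0)$.

We claim that
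\begin{equation}
\sum_{l:\,x_l\le2u}T(x_l)e^{-M/(8m(x_l))}\le CT(v)e^{-cM/m(v)}.\label{sum}
\end{equation}
Consider first the terms with $x_l\le v$. By (\ref{pot}), $T(x_l)\le CT(v)(v/x_l)^3$. Also $M/m(v)\ge c$, so that
\[
\frac M{m(x_l)}\ge c\,\frac M{m(v)}\Big(\frac v{x_l}\Big)^{1/2}\ge c'\Big(\frac M{m(v)}+\Big(\frac v{x_l}\Big)^{1/2}\Big).
\]
Thus these terms contribute at most the right-hand side of (\ref{sum}). Now consider the terms with $x_l>v$. If $v=u$ there is only one, and it has the required size. If $v=y$ their sum is at most $CT(y)$, and $M/m(y)$ is bounded. This proves (\ref{sum}).

To pass from $P$ to $P_u$ note that, when $T(u)\le1/2$,
\[
E_uF^2=(1-T(u))^{-(4M-1)}E(F^2;\Lambda\le u)\le e^{8MT(u)}E(F^2;\Lambda\le u).
\]
If $v=y$ then $MT(u)\le Cm(y)T(y)\le C$. If $v=u$ then $MT(u)=m(u)T(u)\cdot M/m(u)$. By (\ref{mT}) we can choose $u_0$ so that, in this case, $e^{8MT(u)}$ is absorbed by half of the exponent in (\ref{sum}). In either case
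\begin{equation}
\|K_{2M}-K_M\|_u\le C\kappa(y)y\,\big(MT(v)\big)^{1/2}e^{-cM/m(v)}.\label{incr}
\end{equation}

When $y\le u$, the right-hand side of (\ref{incr}) is at most $C\Phi(y)$. When $y>u$, let $r=M/m(u)$, so that $r\ge c$. By (\ref{pot}), $\kappa(y)y\le Cr^2\kappa(u)u$, and the right-hand side of (\ref{incr}) is at most $C\Phi(u)r^{5/2}e^{-cr}$. We add these bounds over dyadic values of $M$, using $K_1\le1$ and (\ref{dy}), to get (\ref{KM}). The last assertion follows by monotone convergence.\qed

Let
\begin{equation}
w(u)=E_uK\big((-\infty,0],\{1\}\big).\label{w}
\end{equation}
By Lemma \ref{lem-K}, $w(u)\le C\Phi(u)$. In Case V, $w(u)=\sum_{k\ge1}P_u(S_k=0)$. The walk is therefore transient under $P_u$, and
\begin{equation}
w(u)=1-\gamma(u)\ \mbox{ in Case R},\qquad w(u)=\gamma(u)^{-1}-1\ \mbox{ in Case V}.\label{wgam}
\end{equation}

\begin{lemma}\label{lem-var}
Let $u\ge u_0$ and let $U$ be an interval with $J$ points. Then
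\begin{equation}
0\le Jw(u)-E_uW(U)\le C\Phi(u)\label{mean}
\end{equation}
and
\begin{equation}
\Var_uW(U)\le CJ\,T(u)\,(\kappa(u)u)^2.\label{var}
\end{equation}
\end{lemma}

\Proof Take $U=(0,J]$. Computing $W((-I,J])-W((-I,0])$ from (\ref{add}) in two ways, we get
\[
\sum_{k=1}^JK\big((-I,k-1],\{k\}\big)=W(U)+K\big((-I,0],U\big).
\]
Let $I\to\infty$ and take expectations. Then (\ref{mean}) follows from the bound on $K_\infty$.

To prove (\ref{var}) let $U_{i,j}=U\cap(j2^i,(j+1)2^i]$. By (\ref{add})
\begin{equation}
W(U)=\sum_{i\ge0}\sum_{j\ge0}K(U_{i,2j},U_{i,2j+1}).
\end{equation}
For fixed $i$ the terms are independent, at most $J2^{-i}$ of them involve two nonempty intervals, and each is bounded by a translate of $K_{2^i}$. Hence, by Lemma \ref{lem-K},
\begin{equation}
\big(\Var_uW(U)\big)^{1/2}\le CJ^{1/2}\sum_{i\ge0}2^{-i/2}\Phi\big(y(2^i)\wedge u\big).\label{mink}
\end{equation}

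When $y=y(2^i)\le u$, the $i$-th term is at most $C\kappa(y)yT(y)^{1/2}$. This function of $y$ is regularly varying with index $1-\alpha/2>0$. By (\ref{dy}) these terms add up to at most $C\kappa(u)uT(u)^{1/2}$. For the remaining terms $2^i\ge cm(u)$. Their sum is at most $C\Phi(u)m(u)^{-1/2}$, which is the same bound.\qed

The next lemma lets us express $\kappa$ in terms of $\gamma(u)$.

\begin{lemma}\label{lem-gam}
We have $\gamma(u)>0$ for $u\ge u_0$, and $\gamma(u)g(u)\to1$ as $u\to\infty$.
\end{lemma}

\Proof We have already noted the transience, so $\gamma(u)^{-1}=\sum_{k\ge0}P_u(S_k=0)$. Write $m=m(u)$ and $Q=\sum_{k\le m}P(S_k=0)$. By Lemma \ref{lem-g}, $Q\sim g(u)$ and $1/\mu(u)=O(g(u))$.

In Case V, $E_uK_\infty=\sum_kkP_u(S_k=0)$. Therefore
\[
\sum_{k>m}P_u(S_k=0)\le\frac{C\Phi(u)}m=o\Big(\frac1{\mu(u)}\Big)=o(g(u)).
\]
For $k\le m$,
\[
P(S_k=0)-\sum_{i=1}^kP(X_i<-u,\,S_k=0)\le P_u(S_k=0)\le(1-T(u))^{-m}P(S_k=0).
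\]
Apply the Markov property at time $i$, and use $\sum_{j\le m}P(S_j=z)\le Q$ for all $z$. This shows that the subtracted terms, summed over $k\le m$, are at most $mT(u)Q$. Since $mT(u)\to0$, we get $\sum_{k\le m}P_u(S_k=0)\sim Q$.\qed

\section{Decomposition at the large backward jumps}\label{sec-jumps}

We use the following elementary fact twice. Suppose that the random variables $\Delta_n$ have bounded variances and that $\Delta_n-c_n\to0$ in probability for some constants $c_n$. Then
\begin{equation}
E\Delta_n-c_n\to0.\label{ui}
\end{equation}
This holds because the variables $\Delta_n-E\Delta_n$ are uniformly integrable and have mean zero.

\medskip\noindent{\bf Proof of Theorem \ref{theo-main} }\ Let $J=\lfloor nt\rfloor$, $\kappa_n=\kappa(a_n)$ and $d_n=\kappa_na_n$. We show that in both Case R and Case V
\begin{equation}
\frac{W([0,J])-Jw(a_n)}{d_n}-Y_n(t)\to0\quad\mbox{in probability}.\label{goal}
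\end{equation}

Fix $\epsilon\in(0,1)$ and let $u=\epsilon a_n$. Let $\tau_1<\cdots<\tau_r$ be the indices $k\in[1,J]$ for which $X_k<-u$. The number $r$ is binomial, with mean converging to $t\epsilon^{-\alpha}$. Put $\tau_0=0$, $\tau_{r+1}=J+1$ and $U_l=[\tau_l,\tau_{l+1})$. By (\ref{add})
\begin{equation}
W([0,J])=\sum_{l=0}^rW(U_l)+\sum_{l=1}^rK\big([0,\tau_l),U_l\big).\label{dec}
\end{equation}

We begin with the second sum. By (\ref{mT}) we can choose integers $M_n$ with $M_n/m(a_n)\to\infty$ and $M_n/n\to0$. The probability that some $U_l$ has fewer than $M_n$ points is
\[
O\big(nM_nT(u)^2+M_nT(u)\big)=o(1).
\]
Off this event, $K([0,\tau_l),U_l)$ lies between the translates of $K_{M_n}$ and $K_{J+1}$ in which $X_{\tau_l}$ plays the role of $X_1$. Let $\delta>0$ and $B>1$. A union bound over the time of the jump gives
\begin{align*}
&P\Big(\big|K([0,\tau_l),U_l)-\kappa_nX^-_{\tau_l}\big|>\delta d_n\mbox{ for some }l\ge1\Big)\\
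&\qquad\le o(1)+JT(Ba_n)+JT(u)\sum_{M\in\{M_n,J+1\}}\ \max_{u<z\le Ba_n}P\big(|K_M-\kappa_nz|>\delta d_n\mid X_1=-z\big).
\end{align*}
The maxima tend to zero. Indeed, every subsequence of the maximizing values $z$ has a further subsequence along which $z/a_n$ converges, and Lemma \ref{lem-over} applies to it. Also $JT(Ba_n)\to tB^{-\alpha}$, and $B$ is arbitrary. Since $r$ is tight,
\begin{equation}
\frac1{d_n}\Big(\sum_{l=1}^rK\big([0,\tau_l),U_l\big)-\kappa_n\sum_{k=1}^JX_k^-1_{\{X_k^->u\}}\Big)\to0\quad\mbox{in probability}.\label{big}
\end{equation}

Now consider the first sum in (\ref{dec}). Given $r$ and the $\tau_l$, its terms are independent and have the laws that they have under $P_u$. By Lemma \ref{lem-var}, the conditional mean of the sum is $(J+1)w(u)+O((r+1)\Phi(u))$, and its conditional variance is at most $C(J+1)T(u)(\kappa(u)u)^2$. Note that
\[
\Phi(u)=o(d_n)\qquad\mbox{and}\qquad JT(u)(\kappa(u)u)^2/d_n^2\to t\epsilon^{2-\alpha}.
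\]
By Karamata's theorem we also have
\begin{equation}
\Var\Big(\sum_{k=1}^JX_k^-1_{\{X_k^-\le u\}}\Big)\le JE\big((X^-)^2;X^-\le u\big)\le CJu^2T(u).\label{small}
\end{equation}

Set
\[
\Delta_n=\frac1{d_n}\Big(W([0,J])-\kappa_n\sum_{k=1}^JX_k^-\Big).
\]
Combining (\ref{dec})--(\ref{small}) with Chebyshev's inequality, we find constants $c_n(\epsilon)$ such that for every $\delta>0$
\begin{equation}
\limsup_nP\big(|\Delta_n-c_n(\epsilon)|>\delta\big)\le Ct\epsilon^{2-\alpha}\delta^{-2}.
\end{equation}
Let $c_n$ be a median of $\Delta_n$. Since $\alpha<2$ and $\epsilon$ is arbitrary, $\Delta_n-c_n\to0$ in probability.

It remains to identify $c_n$. The law of $X_1,\ldots,X_J$ under $P_{a_n}$ is obtained from their law under $P$ by conditioning on an event whose probability tends to $e^{-t}$. Thus $\Delta_n-c_n\to0$ in $P_{a_n}$-probability as well. By (\ref{var}), and the second inequality in (\ref{small}) with $u=a_n$, the variances $\Var_{a_n}\Delta_n$ are bounded. Using (\ref{ui}) and then (\ref{mean}),
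\begin{equation}
c_n=E_{a_n}\Delta_n+o(1)=\frac{Jw(a_n)}{d_n}-\frac{JE(X^-;X^-\le a_n)}{(1-T(a_n))\,a_n}+o(1).
\end{equation}
The factor $1-T(a_n)$ can be dropped, because $JT(a_n)$ is bounded and $E(X^-;X^-\le a_n)=o(a_n)$. This gives (\ref{goal}).

In Case R, $W([0,J])=J+1-R_J$, and $\kappa_n\sim(\gamma_n/\mu_n)^2$ by Lemma \ref{lem-gam}. In Case V, $W([0,J])=V_J$ and $\kappa_n=\mu_n^{-2}$. Moreover $d_n\to\infty$, $w(a_n)=o(d_n)$, and $Y_n(t)$ is tight. So (\ref{mainR}) and (\ref{mainV}) follow from (\ref{goal}) and (\ref{wgam}).\qed

\noindent{\bf Proof of Corollary \ref{cor-main} }\ The first assertion is immediate from Theorem \ref{theo-main}.

Let $d_n$ be as in Case R, and let $R'_n$ be an independent copy of $R_n$. The limit in law of $(R_n-R'_n)/d_n$ has infinite variance. By Fatou's lemma, $\Var R_n/d_n^2\to\infty$. Hence $(R_n-n\gamma_n)/\sqrt{\Var R_n}\to0$ in probability, and (\ref{degen}) follows from (\ref{ui}).\qed

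\begin{remark}{\rm The forward jumps influence the constants $\gamma_n$ and $\mu_n$, but they do not appear in $Y_n$. Under the hypotheses of Theorem \ref{theo-cau}, with $p>0$, the limit of the centered walk has jumps of both signs. The limit of the centered range retains only the negative ones.}
\end{remark}

\section{Green functions and regular variation}\label{sec-green}

Let $f$ be regularly varying with index $\rho$, and let $\delta>0$. Potter's bounds, \cite[Theorem 1.5.6]{BGT}, state that for all sufficiently large $x$ and $x'$
\begin{equation}
\frac{f(x')}{f(x)}\le C\max\Big\{\Big(\frac{x'}x\Big)^{\rho+\delta},\Big(\frac{x'}x\Big)^{\rho-\delta}\Big\}.\label{pot}
\end{equation}
Consequently, with $x_l=2^lx_0$ and $x\ge x_0$,
\begin{equation}
\sum_{x_l\le x}f(x_l)\le Cf(x)\ \mbox{ if }\rho>0,\qquad \sum_{x_l\ge x}f(x_l)\le Cf(x)\ \mbox{ if }\rho<0.\label{dy}
\end{equation}

The three lemmas in this section use (\ref{RS}) but not (\ref{tail}). Let $\psi(\xi)=1-Ee^{i\xi X}$. The first lemma is standard; compare \cite{Mal}.

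\begin{lemma}\label{lem-mu}
The function $\mu$ is slowly varying, $E(X^2;|X|\le x)=o(x\mu(x))$, and (\ref{cher}) holds for all large $x$. In addition
\begin{equation}
\psi(\xi)\sim-i\xi\,\mu(1/|\xi|)\quad\mbox{as }\xi\to0.\label{psi}
\end{equation}
\end{lemma}

\Proof For $1\le b\le2$, $|\mu(bx)-\mu(x)|\le2xP(|X|>x)=o(\mu(x))$. So $\mu$ is slowly varying. By (\ref{RS}) and Karamata's theorem
\[
E(X^2;|X|\le x)\le2\int_0^xsP(|X|>s)\,ds=o(x\mu(x)).
\]
Since $e^{-v}\le1-v+v^2$ for $|v|\le1$,
\[
E\big(e^{-X/x};X\ge-x\big)\le1-\frac{\mu(x)}x+\frac{E(X^2;|X|\le x)}{x^2},
\]
which gives (\ref{cher}). Finally, with $x=1/|\xi|$,
\[
|\psi(\xi)+i\xi\mu(x)|\le\xi^2E(X^2;|X|\le x)+2P(|X|>x)=o(\mu(x)/x).
\]
This is (\ref{psi}).\qed

The next lemma is an $\ell^2$ renewal theorem for the killed walk. Renewal theorems without killing are given in \cite{Ber,Uch}.

\begin{lemma}\label{lem-L2}
As $x\to\infty$,
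\begin{equation}
\frac1x\sum_z\big(\mu(x)G_x(z)-H(z/x)\big)^2\to0.\label{GL2}
\end{equation}
Equivalently, (\ref{L2}) holds.
\end{lemma}

\Proof The Fourier transform of $G_x$ is $\widehat G_x=(\lambda+(1-\lambda)\psi)^{-1}$. Let
\[
f_x(\eta)=\lambda\widehat G_x(\eta/x)=\frac1{1+(1-\lambda)m(x)\psi(\eta/x)}.
\]
By (\ref{psi}), $f_x(\eta)\to(1-i\eta)^{-1}$, which is the Fourier transform of $H$. Since $\re\psi\ge0$,
\[
|f_x(\eta)|\le\min\Big(1,\frac2{m(x)|\psi(\eta/x)|}\Big).
\]
By (\ref{psi}) and (\ref{pot}), there is a $\delta>0$ such that
\begin{equation}
m(x)|\psi(\eta/x)|\ge c|\eta|^{3/4}\quad\mbox{for }1\le|\eta|\le\delta x.\label{low}
\end{equation}
Because the support of $X$ generates $\Z$, $|\psi(\xi)|\ge c$ for $\delta\le|\xi|\le\pi$. So the integral of $|f_x|^2$ over $\delta x\le|\eta|\le\pi x$ is $O(x/m(x)^2)=o(1)$.

Let $H_x(v)=\mu(x)G_x(\lfloor xv\rfloor)$. Parseval's identity and dominated convergence give
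\[
\|H_x\|_2^2=\frac1{2\pi}\int_{-\pi x}^{\pi x}|f_x(\eta)|^2d\eta\to\frac12=\|H\|_2^2.
\]
The Fourier transform of $H_x$ is $f_x(\eta)(e^{i\eta/x}-1)/(i\eta/x)$, which converges pointwise to that of $H$. Together with the convergence of the norms, this shows that $H_x\to H$ in $L^2(\mathbb R)$. Since $H(\lfloor xv\rfloor/x)$ also converges to $H(v)$ in $L^2(\mathbb R)$, we get (\ref{GL2}).\qed

\begin{lemma}\label{lem-g}
The function $g$ is slowly varying, $\liminf_{x\to\infty}\mu(x)g(x)\ge1$, and
\begin{equation}
g(x)\sim\sum_{k\le m(x)}P(S_k=0)\sim\frac1{2\mu(x)}+\frac1\pi\int_{1/x}^\pi\re\frac1{\psi(\xi)}\,d\xi.\label{gasy}
\end{equation}
\end{lemma}

\Proof The lower bound follows from (\ref{GL2}), because $G_x(z)\le g(x)$ and $\|H\|_\infty=1$.

Fix $b>0$, and let $s=1-1/m(x)$ and $s'=1-1/m(bx)$. Expanding in powers of $s$ and $s'$ gives the resolvent identity
\[
s'g(bx)-sg(x)=(s'-s)\sum_zG_x(z)G_{bx}(-z).
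\]
The product $H(z/x)H(-z/(bx))$ vanishes identically. Therefore, by (\ref{GL2}), the last sum is $o(x/\mu(x)^2)$. Since $s'-s=O(\mu(x)/x)$, the right-hand side is $o(1/\mu(x))=o(g(x))$. Thus $g$ is slowly varying.

It follows that the increasing function $\sum_k(1-1/M)^kP(S_k=0)$ is slowly varying in $M$. Karamata's Tauberian theorem, \cite[XIII.5]{Fel}, then gives the first relation in (\ref{gasy}).

For the second relation we use Fourier inversion:
\begin{equation}
g(x)=\frac1{2\pi}\int_{-\pi}^\pi\re\widehat G_x\,d\xi=\lambda\|G_x\|_2^2+\frac{1-\lambda}\pi\int_0^\pi\re\psi\,|\widehat G_x|^2d\xi.\label{inv}
\end{equation}
By (\ref{GL2}), $\lambda\|G_x\|_2^2\sim1/(2\mu(x))$.

Fix $B>1$. By Lemma \ref{lem-mu} and (\ref{RS}), $\re\psi=o(\lambda)$ uniformly on $[0,B/x]$. So this interval contributes $o(1/\mu(x))$ to the last integral in (\ref{inv}). Using also (\ref{low}), we see that the integral of $\re(1/\psi)=\re\psi/|\psi|^2$ over $[1/x,B/x]$ is $o(1/\mu(x))$. On $[B/x,\pi]$, by (\ref{low}) and the lower bound for $|\psi|$ away from zero,
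\[
|\widehat G_x|^2|\psi|^2=1+O(B^{-3/4})+o(1).
\]
The integrands are nonnegative, so we obtain (\ref{gasy}) by letting $x\to\infty$ and then $B\to\infty$.\qed

\noindent{\bf Proof of Theorem \ref{theo-cau} }\ We show that in each case (\ref{RS}) holds and $\gamma_n/\mu_n\sim\theta_n$. Since (\ref{cau}) implies (\ref{tail}) with $\alpha=1$, Corollary \ref{cor-main} then gives (\ref{cauR}). The law of large numbers follows from (\ref{cauR}), because $\theta_n$ is bounded and, by (\ref{mT}),
\[
\frac{\theta_n^2a_n}{n\gamma_n}\sim\frac{\theta_nm(a_n)}n\to0.
\]

In case (ii), $\mu(x)\to EX>0$ and $xP(|X|>x)\to0$, so (\ref{RS}) holds. The walk is transient, so $g(x)\to1/\gamma$. By Lemma \ref{lem-gam}, $\gamma_n\to\gamma$.

For the other cases, integration by parts gives
\[
\mu(x)=\int_0^x\big(P(X>s)-P(X<-s)\big)ds+O(L(x)).
\]
In case (iii) let $\ell^*(x)=\int_x^\infty L(s)s^{-1}ds$. By \cite[Proposition 1.5.9]{BGT}, $L=o(\ell)$ in case (i) and $L=o(\ell^*)$ in case (iii). Therefore
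\begin{equation}
\mu(x)\sim(p-q)\ell(x)\ \mbox{ in case (i)},\qquad \mu(x)\sim(q-p)\ell^*(x)\ \mbox{ in case (iii)},
\end{equation}
and (\ref{RS}) holds. By \cite{Pit}, the tail condition in (\ref{cau}) implies that $\re\psi(\xi)\sim(\pi/2)\xi L(1/\xi)$ as $\xi\downarrow0$. Combining this with (\ref{psi}),
\begin{equation}
\frac1\pi\re\frac1{\psi(\xi)}\sim\frac{L(1/\xi)}{2\xi\,\mu(1/\xi)^2}.\label{repsi}
\end{equation}

In case (i), $L(s)/(s\ell(s)^2)$ is the derivative of $-1/\ell(s)$ and is integrable at infinity. By (\ref{gasy}) and (\ref{repsi}), $g$ is bounded. Hence the walk is transient, and $\gamma_n\to\gamma$ as in case (ii).

In case (iii), $L(s)/(s\ell^*(s)^2)$ is the derivative of $1/\ell^*(s)$, which tends to infinity. By (\ref{gasy}) and (\ref{repsi}),
\[
g(x)\sim\frac1{2\mu(x)}+\frac1{2(q-p)^2\ell^*(x)}\sim\frac q{(q-p)\mu(x)}\to\infty.
\]
Hence the walk is recurrent, and Lemma \ref{lem-gam} gives $\gamma_n/\mu_n\to(q-p)/q$.\qed

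\end{document}
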